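\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic enumeration of series-parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodirsky, Gim\'enez, Kang and Noy proved that there are asymptotically
$g\cdot n^{-5/2}\gamma^n n!$ labelled series-parallel graphs on $n$ vertices,
and that the number of edges of a random one obeys a normal law with linear
mean and variance. We give a short, self-contained proof of both results.
Deleting a vertex from a 2-connected series-parallel graph exposes a tree, and
this yields the generating function of rooted blocks directly. Lagrange
inversion and one Gaussian integral do the rest, without singularity analysis.
We also correct the decimal value of $g$.
\end{abstract}

\maketitle

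\section{Introduction}

We call a graph series-parallel, or SP, when it has no $K_4$ minor. Since $K_4$
is cubic, this amounts to having no subdivision of $K_4$ as a subgraph. All our
graphs are finite, simple and labelled. Let $g_n$ be the number of SP graphs on
$\{1,\dots,n\}$, and let $c_n$ be the number of connected ones.

The asymptotic behaviour of these numbers was found by Bodirsky, Gim\'enez, Kang
and Noy~\cite{BGKN}. Their proof has four stages.
\begin{enumerate}
\item Edge-rooted 2-connected graphs are counted through the decomposition of
networks~\cite{walsh}.
\item The root edge is removed by integrating an implicit function with respect
to the edge variable.
\item Singular expansions are computed for networks and for 2-connected graphs.
\item Further singular expansions are computed for connected and arbitrary
graphs, and transfer and quasi-powers theorems are applied to them.
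\end{enumerate}
Later work has streamlined this scheme. In \cite{CFKS,GLLW} the integration is
replaced by the dissymmetry theorem, applied to Tutte's decomposition into
3-connected components. In \cite{DFKKR,GNR} the last two stages are carried out
for general classes, by means of theorems on singularities of implicit
functions.

Our aim is to replace the four stages by two elementary steps. In
Section~\ref{sec:two} we root a 2-connected SP graph at a vertex, instead of an
edge, and delete that vertex. Every block of what remains is attached to the
rest of the graph at exactly two vertices, so the blocks are the edges of a
tree. This single fact gives the one generating function that is needed, and it
takes the place of stages (1) and (2). Stage (3) is reduced to observing that an
explicit real function takes the value~$1$.

In Section~\ref{sec:sp} we replace stage (4) by one Cauchy integral, and obtain
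$$
 c_n\sim c\cdot n^{-5/2}\gamma^n n!,\qquad g_n\sim g\cdot n^{-5/2}\gamma^n n!.
$$
Writing $d=2e^s-1$ and $p=d-s$, the growth constant is
\begin{equation}\label{eq:gamma}
 \gamma=\min_{s>0}\ \frac{dp}{s}\exp\left(\frac sd-\frac{s^2}{2p}\right)
 \approx 9.0733 .
\end{equation}
The same integral gives the limit laws. In Section~\ref{sec:edges} we deduce
that the number of edges is asymptotically normal, with mean $\sim\kappa n$ and
variance $\sim\lambda n$. In Section~\ref{sec:comp} we deduce a Poisson law for
the number of components. These are Theorems 3.7 and 4.2 of \cite{BGKN}, and the
SP case of its Theorem~6.1 (we follow the numbering of the arXiv version).

In Section~\ref{sec:const} all the constants are expressed by elementary
functions of the point where the minimum in (\ref{eq:gamma}) is attained. Our
values of $c$ and $g$ differ from the decimals printed in \cite{BGKN} by a
factor $3\sqrt\pi$, and we explain why.

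The ingredients have precedents. The tree of Section~\ref{sec:two} is related to
the restricted RMT-tree of Chapuy, Fusy, Kang and Shoilekova~\cite{CFKS}, which
is extracted from Tutte's decomposition. Trees with substituted edges, leaves
and internal vertices were used by Kurauskas~\cite{kur} for graphs with few
disjoint $K_4$ minors; he takes the known network equations as input, whereas
here the tree produces them. Unrooting a tree by subtracting edges from vertices
goes back to Otter~\cite{otter}. Lagrange inversion followed by a saddle-point
estimate is a classical way of counting trees \cite[Chapter VIII]{FS}, and a
probabilistic form of it is applied to block-stable classes in~\cite{PSW}.
Our proof relies only on textbook results: Menger's theorem, the block
decomposition, the labelled product and set constructions, Lagrange inversion,
and the continuity theorems of probability.

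\section{Counting two-connected series-parallel graphs}\label{sec:two}

A \emph{block} is a single edge or a 2-connected graph, and the blocks of a
graph are its maximal subgraphs of this kind. Generating functions (GFs) are
exponential in $x$, which records labelled vertices, and ordinary in $y$, which
records edges. A prime denotes the derivative in the first variable. Let
$B(x,y)$ be the GF of SP blocks. Then $B'(x,y)$ counts SP blocks having one
unlabelled vertex $r$, the \emph{root}.

We recall two standard facts, with their proofs.

\smallskip
(a) \emph{Gluing two SP graphs at a vertex or along an edge gives an SP graph.}
Indeed, a subdivision of $K_4$ in the union would have all its branch vertices
on one side. At most one of its six paths could visit the other side, and that
detour could be replaced by the common edge.

\smallskip
(b) \emph{Any three vertices $a,b,v$ of a 2-connected graph lie in distinct
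branch sets of a $K_3$ minor} (see also \cite{WL}). Take a cycle through $a$ and
$b$. If it misses $v$, take two paths from $v$ to the cycle that share only $v$.
If one of them ends outside $\{a,b\}$, contract it. Otherwise they form, with an
arc of the cycle, a cycle through $a,b,v$.

\smallskip
A \emph{link} is a block $H$ with two distinguished vertices $a\ne b$, its
\emph{poles}, such that $H+ab$ is SP. Here $H+ab=H$ if $ab$ is already an edge.
A \emph{tree of links} consists of
\begin{itemize}
\item a tree $T$, whose vertices are called \emph{nodes};
\item a set of \emph{marked} nodes, containing every node of degree at most one;
\item for each edge $ab$ of $T$, a link with poles $a$ and $b$, whose other
vertices are not nodes and belong to no other link.
\end{itemize}
Its \emph{cone} is the graph obtained by replacing each edge of $T$ by its link
and joining a new vertex $r$ to the marked nodes.

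\begin{lemma}\label{le:cone}
Taking the cone is a bijection from trees of links to SP blocks with root $r$.
A vertex $v\neq r$ of a cone $G$ is a node if and only if $G+rv$ is SP.
\end{lemma}

\begin{proof}
Let $G$ be an SP block with root $r$, so that $G-r$ is connected. Declare the
nodes to be the neighbours of $r$ and the cut vertices of $G-r$, and mark the
neighbours of $r$.

Let $H$ be a block of $G-r$. Removing the edges of $H$ splits $G-r$ into
components $G_v$, one for each vertex $v$ of $H$. If $v$ is a node, then $G_v$
contains a neighbour of $r$, since otherwise $v$ would separate the non-empty
graph $G_v-v$ from $r$ in $G$. Hence the nodes in $H$ are joined to $r$ by paths
that share only $r$ and meet $H$ only in their initial vertices. By (b), three
such paths would give a $K_4$ minor. On the other hand, the nodes in $H$
separate the rest of $H$ from $r$, so there are at least two of them. Thus $H$
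contains exactly two nodes $a,b$. The two paths show that $H+ab$ is a minor of
$G$, so $H$ is a link with poles $a,b$.

The blocks of $G-r$ meet only at nodes and are arranged as a tree. Replacing
each of them by an edge between its poles therefore gives a tree $T$ on the
nodes. A node of degree at most one in $T$ is not a cut vertex of $G-r$, so it
is marked. Hence $G$ is a cone.

Conversely, let $G$ be the cone of a tree of links. The links are the blocks of
$G-r$, and the unmarked nodes are cut vertices of $G-r$, so the construction
above recovers the tree of links. The graph $G-r$ is connected, and for $v\ne r$
every component of $G-r-v$ contains a leaf of $T$, which is adjacent to $r$.
So $G$ is a block. Now add to $G$ the edges of $T$ and all edges from $r$ to
nodes. The result can be built from a single edge by gluing along edges, first
the triangles $rab$ with $ab\in E(T)$ and then the graphs $H+ab$. By (a) it is
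SP. Hence $G$ is SP, and so is $G+rv$ for every node $v$.

Finally, if $v$ is not a node, then in $G+rv$ the link containing $v$ has three
nodes. We have seen that this cannot happen in an SP block.
\end{proof}

To translate the lemma into GFs, put
$$
 d(s,y)=(1+y)e^s-1,\qquad p(s,y)=d(s,y)-s,\qquad \varphi(s,y)=d(s,y)\,p(s,y).
$$
These are entire functions with non-negative Taylor coefficients.

\begin{lemma}\label{le:B}
Let $S$ be the formal power series defined by $S=x\varphi(S,y)$, and let
$D=d(S,y)$ and $P=p(S,y)$. Then $B'(x,y)$ is coefficientwise at most $xP$, and
\begin{equation}\label{eq:B}
 B'(x,y)=xP-\tfrac12x^2PD^2 .
\end{equation}
\end{lemma}

\begin{proof}
We define $P,S,D$ combinatorially and check that they satisfy the stated
equations. In a tree of links each marked node has an extra weight $y$, for its
edge to $r$. Let $P$ be the GF of links whose poles are ordered and unlabelled.
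A \emph{branch} at a node $a$ is a link from $a$ to a node $b$, together with
$b$ and everything beyond $b$. Let $S$ be the GF of branches, with $a$ not
counted. The node $b$ carries a set of further branches, and it is forced to be
marked exactly when this set is empty. Therefore
$$
 S=P\cdot xD,\qquad\text{where}\quad D=y+(1+y)(e^S-1)=d(S,y).
$$

Next distinguish a node $v$ in a tree of links. It is forced to be marked
exactly when it has at most one branch, so these objects have GF
$$
 x\bigl(y+yS+(1+y)(e^S-1-S)\bigr)=x\,p(S,y).
$$
By Lemma~\ref{le:cone} their cones are precisely the links with poles $(r,v)$,
with $v$ labelled, and these have GF $xP$. Hence $P=p(S,y)$ and
$S=x\varphi(S,y)$.

Trees of links with a distinguished edge of $T$ have GF $\frac12P(xD)^2$. Since
a tree has one more node than it has edges, subtracting this from $xP$ counts
every tree of links once.
\end{proof}

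For $y=1$ the lemma gives $B'=x+x^2/2!+9x^3/3!+152x^4/4!+\cdots$. It also gives
a parametrization of $B'$ by elementary functions. For $s,y>0$ let
$$
 \xi=\frac{s}{dp},\qquad A=\frac sd-\frac{s^2}{2p},\qquad
 \ell=\frac{\partial\log\xi}{\partial s}=\frac1s-\frac{d+1}{d}-\frac dp .
$$

\begin{lemma}\label{le:tau}
For $y=1$ the equation
\begin{equation}\label{eq:root}
 \ell=\frac{s^2d^2}{2p^3}
\end{equation}
has a unique positive root $s_*$. Let $\tau=\xi(s_*,1)$. Then $B'(x,y)$
converges at some point with $x>\tau$ and $y>1$, and $\tau B''(\tau,1)=1$.
\end{lemma}

\begin{proof}
Fix $y>0$. The Taylor coefficients of $\varphi$ in $s$ are all positive, so
$s\varphi'/\varphi=1-s\ell$ increases strictly from $0$ to $\infty$. (Its
derivative with respect to $\log s$ is a variance.) Hence $\ell$ is positive on
an interval $(0,s_0)$, vanishes at $s_0$, and is negative afterwards.

Let $0<s<s_0$ and $x=\xi(s,y)$, so that $s=x\varphi(s,y)$. The iterates
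$S_0=0$, $S_{k+1}=x\varphi(S_k,y)$ increase coefficientwise to the series $S$,
and by induction their values are at most $s$. So $S(x,y)$ converges to a number
in $(0,s]$ at which $\xi$ takes the value $x$. As $\xi$ is increasing on
$(0,s]$, this number is $s$. By Lemma~\ref{le:B}, the series $B'$ converges at
$(x,y)$, and
\begin{equation}\label{eq:param}
 B'(\xi(s,y),y)=A(s,y)\qquad\text{whenever }\ell(s,y)>0 .
\end{equation}

Now let $y=1$. From $d'=d+1$ and $p'=d$ we get $A'=s\ell/d+s^2d/(2p^2)$.
Differentiating (\ref{eq:param}) gives, at $x=\xi(s,1)$,
$$
 xB''(x,1)=\frac{A'}{\ell}=\frac sd+\frac{s^2d}{2p^2\ell}.
$$
The left side is strictly increasing and starts at $0$. The right side tends to
infinity as $s\to s_0$. So the value $1$ is taken at exactly one
$s_*\in(0,s_0)$. Since $1-s/d=p/d$, the condition for this is (\ref{eq:root}),
which has no root where $\ell\le0$.

Finally, fix $s\in(s_*,s_0)$. The inequalities $\ell(s,y)>0$ and $\xi(s,y)>\tau$
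hold at $y=1$, hence also for some $y>1$, and $B'$ converges at $(\xi(s,y),y)$.
\end{proof}

\section{Counting series-parallel graphs}\label{sec:sp}

We treat connected and arbitrary graphs together. For $n\ge1$ let
$$
 a_n(y,z)=\sum_G y^{e(G)}z^{\omega(G)-1},
$$
where $G$ runs over the SP graphs on $\{1,\dots,n\}$, and $e(G)$ and $\omega(G)$
are the numbers of edges and components. Thus $c_n=a_n(1,0)$ and $g_n=a_n(1,1)$.
Put
$$
 W(u,y)=u-uB'(u,y)+B(u,y),\qquad\text{so that}\quad W'=1-uB''.
$$

\begin{lemma}\label{le:lag}
Let $K(u,y)=u(1+zuW')e^{zW}$. Then
$$
 \frac{n^2a_n(y,z)}{n!}=[u^n]\,K(u,y)\,e^{nB'(u,y)}.
$$
\end{lemma}

\begin{proof}
Let $C(x,y)$ be the GF of connected SP graphs, and let $F=xC'$ count those with
a distinguished vertex. By (a), a graph is SP if and only if its blocks are.
A connected graph with a distinguished vertex consists of that vertex and a set
of blocks rooted at it, with another such graph attached at every other vertex
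of these blocks. This is the classical equation \cite[Section 1.3]{HP}
$$
 F=x\exp B'(F,y).
$$
Its logarithmic derivative reads $W'(F,y)F'=F/x=C'$, whence $C=W(F,y)$, as in
\cite{GN}. The GF of all SP graphs, with $z$ recording components, is $e^{zC}$.
Applying $x\,\partial/\partial x$ and dividing by $z$, we obtain
$$
 \sum_{n\ge1}na_n(y,z)\frac{x^n}{n!}=Fe^{zW(F,y)}.
$$
Lagrange inversion says that $n[x^n]\Psi(F)=[u^n]\,u\Psi'(u)\phi(u)^n$ whenever
$F=x\phi(F)$. Take $\phi=e^{B'}$ and $\Psi=ue^{zW}$.
\end{proof}

Write $B'(\tau u,y)=\sum_{j,k}w_{jk}u^jy^k$. The $w_{jk}$ are non-negative, and
the edge and the triangle give $w_{11}=\tau$ and $w_{23}=\tau^2/2$. By
Lemma~\ref{le:tau} the series converges in a neighbourhood of $(1,1)$, and
$\sum jw_{jk}=1$. Define
\begin{gather*}
 \gamma=\frac{e^{B'(\tau,1)}}{\tau},\qquad \nu=W(\tau,1),\qquad
 \kappa=\sum kw_{jk},\\
 \alpha=\sum j^2w_{jk},\qquad \beta=\sum jkw_{jk},\qquad
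 \delta=\sum k^2w_{jk},\qquad \lambda=\delta-\frac{\beta^2}{\alpha}.
\end{gather*}
The vectors $(1,1)$ and $(2,3)$ are not proportional, so $\lambda>0$ by the
Cauchy--Schwarz inequality. All our results are special cases of the next
estimate.

\begin{lemma}\label{le:main}
For fixed real $t$ and $z$, as $n\to\infty$,
$$
 a_n(e^{t/\sqrt n},z)\sim\frac{\tau}{\sqrt{2\pi\alpha}}\,n^{-5/2}\gamma^n n!\,
 \exp\left(\kappa t\sqrt n+\frac{\lambda t^2}{2}+\nu z\right).
$$
\end{lemma}

\begin{proof}
Let $y=e^{t/\sqrt n}$ with $n$ large. We extract the coefficient in
Lemma~\ref{le:lag} by integrating over the circle $u=\tau e^{i\theta/\sqrt n}$,
which is allowed by Lemma~\ref{le:tau}. Using $\sum jw_{jk}=1$, we get
\begin{equation}\label{eq:cauchy}
 \frac{n^{5/2}a_n(y,z)}{n!\,\gamma^n e^{\kappa t\sqrt n}}
 =\frac1{2\pi}\int_{-\pi\sqrt n}^{\pi\sqrt n}K(u,y)\,e^{E_n(\theta)}\,
 \mathrm{d}\theta,
\end{equation}
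where
$$
 E_n(\theta)=n\sum w_{jk}\left(e^{(ij\theta+kt)/\sqrt n}-1
 -\frac{ij\theta+kt}{\sqrt n}\right).
$$
For fixed $\theta$, Taylor's formula and $W'(\tau,1)=0$ give
$$
 E_n(\theta)\to-\frac{\alpha\theta^2}{2}+i\beta\theta t+\frac{\delta t^2}{2},
 \qquad K(u,y)\to\tau e^{\nu z}.
$$
Moreover, $K$ is uniformly bounded on the circle, and $E_n(0)$ is bounded.
Keeping only the term $j=k=1$, and using $1-\cos h\ge2h^2/\pi^2$ for
$|h|\le\pi$, we find
$$
 \operatorname{Re}E_n(\theta)
 =E_n(0)-n\sum w_{jk}y^k\left(1-\cos\frac{j\theta}{\sqrt n}\right)
 \le E_n(0)-\frac{2\tau y}{\pi^2}\,\theta^2
$$
on the whole range of integration. By dominated convergence, (\ref{eq:cauchy})
tends to
$$
 \frac{\tau e^{\nu z+\delta t^2/2}}{2\pi}\int_{-\infty}^{\infty}
 e^{-\alpha\theta^2/2+i\beta\theta t}\,\mathrm{d}\theta
 =\frac{\tau}{\sqrt{2\pi\alpha}}\,e^{\nu z+\lambda t^2/2}.
$$
This is the stated estimate.
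\end{proof}

\begin{theorem}\label{th:count}
With $c=\tau/\sqrt{2\pi\alpha}$ and $g=ce^{\nu}$, we have
$$
 c_n\sim c\cdot n^{-5/2}\gamma^n n!,\qquad g_n\sim g\cdot n^{-5/2}\gamma^n n!.
$$
\end{theorem}

\begin{proof}
In Lemma~\ref{le:main} take $t=0$, and $z=0$ or $z=1$.
\end{proof}

\section{The number of edges}\label{sec:edges}

We use the continuity theorem for moment generating functions~\cite{curtiss}:
if $\mathbf{E}\,e^{tY_n}\to\mathbf{E}\,e^{tY}<\infty$ for every real $t$, then
$Y_n$ converges to $Y$ in distribution.

\begin{theorem}\label{th:edges}
Choose uniformly at random an SP graph, or a connected SP graph, on $n$
vertices, and let $X_n$ count its edges. In both cases
$$
 \mathbf{E}X_n\sim\kappa n,\qquad \operatorname{Var}X_n\sim\lambda n,
$$
and $(X_n-\mathbf{E}X_n)/\sqrt{\operatorname{Var}X_n}$ converges in distribution
to a standard normal variable. In particular $X_n/n\to\kappa$ in probability.
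\end{theorem}

\begin{proof}
Let $Y_n=(X_n-\kappa n)/\sqrt n$, and let $z=1$ or $z=0$ according to the case.
By Lemma~\ref{le:main}, for every real $t$,
$$
 \mathbf{E}\,e^{tY_n}=e^{-\kappa t\sqrt n}\,
 \frac{a_n(e^{t/\sqrt n},z)}{a_n(1,z)}\to e^{\lambda t^2/2}.
$$
So $Y_n$ converges to a centred normal variable of variance $\lambda>0$. As
$\mathbf{E}\cosh Y_n$ is bounded, the variables $Y_n^2$ are uniformly
integrable. Hence $\mathbf{E}Y_n\to0$ and $\mathbf{E}Y_n^2\to\lambda$, and all
the claims follow.
\end{proof}

\section{The number of components}\label{sec:comp}

Letting $z$ vary instead of $t$ gives a second limit law.

\begin{theorem}\label{th:comp}
The number of components of a uniformly random SP graph on $n$ vertices, minus
one, converges in distribution to a Poisson variable of mean $\nu$. The
probability of being connected tends to $e^{-\nu}$.
\end{theorem}

\begin{proof}
The probability generating function of this variable is $a_n(1,z)/a_n(1,1)$. By
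Lemma~\ref{le:main} it tends to $e^{\nu(z-1)}$ for every $z\in[0,1]$, which
implies convergence in distribution.
\end{proof}

\section{Computing the constants}\label{sec:const}

It remains to express the constants in terms of the root $s_*$ of
(\ref{eq:root}). With $y=e^t$, let
$$
 f(s,t)=A-\log\xi=\log\frac{dp}{s}+\frac sd-\frac{s^2}{2p}.
$$

\begin{lemma}
Evaluate everything at $s=s_*$ and $t=0$, and put $q=s/d$. Then
\begin{gather*}
 \gamma=e^{f},\qquad c=\frac{\tau\ell}{\sqrt{2\pi f_{ss}}},\qquad
 \kappa=f_t,\qquad \lambda=f_{tt}-\frac{f_{st}^2}{f_{ss}},\\
 \nu=\tau-\frac{\tau A}{2}
 -\frac14\left(q+\frac{q}{1-q}+2\log(1-q)\right).
\end{gather*}
\end{lemma}

\begin{proof}
Let $L(\eta,t)=B'(\tau e^\eta,e^t)-\eta-\log\tau$. At the origin $L$ has value
$\log\gamma$, gradient $(0,\kappa)$, and second derivatives
$\alpha,\beta,\delta$. By (\ref{eq:param}), near $(s_*,0)$ we have
$f=L(\log(\xi/\tau),t)$. With $m=\partial\log\xi/\partial t$, the chain rule
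gives
$$
 f_t=\kappa,\qquad f_{ss}=\alpha\ell^2,\qquad f_{st}=\ell(\alpha m+\beta),
 \qquad f_{tt}=\alpha m^2+2\beta m+\delta .
$$
This proves the first four formulas.

For the last one, fix $y=1$ and let $s$ vary in $(0,s_0)$. We have
$A/\xi=p-sd/2$, whose derivative is $d^2q'/2$. Also $\xi d=q/(1-q)$. Hence
$$
 \frac{\mathrm{d}}{\mathrm{d}s}\left(B(\xi,1)-\frac{\xi A}{2}\right)
 =\frac{A\xi'-\xi A'}{2}=-\frac{\xi^2}{2}\left(\frac A\xi\right)'
 =-\frac{q^2q'}{4(1-q)^2}.
$$
Integrate from $0$ to $s_*$ and substitute in $\nu=\tau-\tau A+B(\tau,1)$.
\end{proof}

The derivative $f_s(s,0)=A'-\ell$ vanishes exactly when (\ref{eq:root}) holds,
and $f_{ss}(s_*,0)>0$. So $s_*$ is the global minimum point of $f(s,0)$, which
proves (\ref{eq:gamma}). Numerically, $s_*\approx0.351895$, and at this point
\begin{gather*}
 d\approx1.843518,\qquad \tau\approx0.127969,\qquad \ell\approx0.063403,
 \qquad A\approx0.149374,\\
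 f_{ss}\approx6.4233,\qquad f_{st}\approx-0.5880,\qquad f_{tt}\approx0.26508 .
\end{gather*}
The resulting constants are as follows.
$$
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\gamma^{-1}$ & $c$ & $g$ & $\kappa$ & $\lambda$ & $\nu$\\
\hline
0.11021 & 0.0012772 & 0.0014366 & 1.61673 & 0.21125 & 0.11762\\
\hline
\end{tabular}
$$

The values of $\gamma$, $\kappa$ and $\lambda$ agree with Theorems 3.7 and 4.2
of \cite{BGKN}, and $\nu$ agrees with its Theorem~6.1 except in the last digit.
The decimals $c\approx0.0067912$ and $g\approx0.0076388$ printed there are
$3\sqrt\pi$ times ours. The slip is one of normalization. The formula in
\cite[Theorem 3.4]{BGKN} for the coefficient $F_1$ of the square root in the
expansion of $F$ gives $|F_1|\approx0.004527$. The transfer theorem then gives
$c=|F_1|/(2\sqrt\pi)\approx0.001277$, as above, whereas the printed value
is~$\frac32|F_1|$.

\section{Concluding remarks}

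We have not needed, and have not reproved, the asymptotic results of \cite{BGKN}
on 2-connected SP graphs. Sections \ref{sec:sp}--\ref{sec:comp} use only three
properties of the class:
\begin{itemize}
\item a graph belongs to it exactly when its blocks do;
\item it contains the edge and the triangle;
\item $\tau B''(\tau,1)=1$ for some $\tau>0$, and $B'$ converges at a point
with $x>\tau$ and $y>1$.
\end{itemize}

These properties also hold for the other two classes studied in \cite{BGKN}.
For outerplanar graphs, the classical count of polygon dissections gives
$$
 B'(x,y)=\frac{1+xy(3+2y)-\sqrt{1-2xy-4xy^2+x^2y^2}}{4(1+y)},
$$
and for graphs with no $K_{2,3}$ minor one adds $x^3y^6/6$ for the block $K_4$.
In both cases the radius of convergence is continuous in $y$, and $xB''(x,1)$
tends to infinity as $x\to3-2\sqrt2$. So Theorems \ref{th:count},
\ref{th:edges} and \ref{th:comp} hold for these classes too, with the constants
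defined from their own series $B$ as in Section~\ref{sec:sp}.

\begin{thebibliography}{99}

\bibitem{BGKN} M. Bodirsky, O. Gim\'enez, M. Kang, M. Noy,
\textit{Enumeration and limit laws for series-parallel graphs},
European J. Combin. 28 (2007), 2091--2105; arXiv:math/0512435.

\bibitem{CFKS} G. Chapuy, \'E. Fusy, M. Kang, B. Shoilekova,
\textit{A complete grammar for decomposing a family of graphs into 3-connected
components}, Electron. J. Combin. 15 (2008), R148.

\bibitem{curtiss} J. H. Curtiss,
\textit{A note on the theory of moment generating functions},
Ann. Math. Statist. 13 (1942), 430--433.

\bibitem{DFKKR} M. Drmota, \'E. Fusy, M. Kang, V. Kraus, J. Ru\'e,
\textit{Asymptotic study of subcritical graph classes},
SIAM J. Discrete Math. 25 (2011), 1615--1651.

\bibitem{FS} P. Flajolet, R. Sedgewick, \textit{Analytic Combinatorics},
Cambridge University Press, 2009.

\bibitem{GLLW} A. Gagarin, G. Labelle, P. Leroux, T. Walsh,
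\textit{Two-connected graphs with prescribed three-connected components},
arXiv:0712.1869.

\bibitem{GN} O. Gim\'enez, M. Noy,
\textit{Asymptotic enumeration and limit laws of planar graphs},
J. Amer. Math. Soc. 22 (2009), 309--329.

\bibitem{GNR} O. Gim\'enez, M. Noy, J. Ru\'e,
\textit{Graph classes with given 3-connected components: asymptotic enumeration
and random graphs}, Random Structures Algorithms 42 (2013), 438--479.

\bibitem{HP} F. Harary, E. M. Palmer, \textit{Graphical Enumeration},
Academic Press, 1973.

\bibitem{kur} V. Kurauskas,
\textit{On graphs containing few disjoint excluded minors. Asymptotic number and
structure of graphs containing few disjoint minors $K_4$}, arXiv:1504.08107.

\bibitem{otter} R. Otter, \textit{The number of trees},
Ann. of Math. 49 (1948), 583--599.

\bibitem{PSW} K. Panagiotou, B. Stufler, K. Weller,
\textit{Scaling limits of random graphs from subcritical classes},
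Ann. Probab. 44 (2016), 3291--3334.

\bibitem{walsh} T. R. S. Walsh,
\textit{Counting labelled three-connected and homeomorphically irreducible
two-connected graphs}, J. Combin. Theory Ser. B 32 (1982), 1--11.

\bibitem{WL} D. R. Wood, S. Linusson,
\textit{Thomassen's choosability argument revisited},
SIAM J. Discrete Math. 24 (2010), 1632--1637.

\end{thebibliography}

\end{document}
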